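\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\newtheorem{setting}[proposition]{Setting}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
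\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mJ}{\mathcal{J}}

\title[Fano type fibers and complements of regularity at most one]{Families of Fano type varieties with complements of regularity at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E30}
\keywords{Fano type variety, complement, dual complex, coregularity, Mori chamber decomposition.}

\begin{document}

\begin{abstract}
Choi, Li and Zhou asked whether a projective family with a Zariski dense set of Fano type fibers is of Fano type over an open subset of the base. They proved this when the fibers have bounded klt complements. We show, in every dimension, that bounded lc complements suffice if their dual complexes have dimension at most one. In particular, the answer is positive for $n$-dimensional fibers of coregularity at least $n-2$, and so for threefolds of positive coregularity. For these families we deduce the generic invariance of the cones of divisors and the boundedness of birational contraction models.
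\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Varieties are defined over $\bC$ unless another field is specified.

A projective variety $X$ is of Fano type if $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$. If the total space of a family is of Fano type over the base, then the nef, effective and movable cones of the fibers are generically constant. In boundedness problems, however, one often has information only on a Zariski dense set of fibers. This led Choi, Li and Zhou to the following question.

\begin{question}[{\cite[Question 1.1]{CLZ25}}]\label{que}
Suppose that a projective family $X\to T$ has Fano type fibers over a Zariski dense subset $S\subset T$. Is $X$ of Fano type over a non-empty open subset of $T$?
\end{question}

By Birkar's theorem \cite{Bir19}, each of these fibers has an \emph{$N$-complement}, with $N$ depending only on the dimension. This is a boundary $B_s$ such that $(X_s,B_s)$ is lc and $N(K_{X_s}+B_s)\sim0$. The difficulty lies in removing its lc places. They are measured by the \emph{regularity} of $(X_s,B_s)$, that is, the dimension of its dual complex. The regularity ranges from $-1$, for a klt pair, to $\dim X_s-1$.

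In \cite[Theorem 1.2]{CLZ25}, the question is answered for weak Fano fibers, for very general $S$, and for fibers with bounded klt complements. In each case the proof extends a complement of regularity $-1$ from a fiber. Kim answered the question for surfaces, and for fibers of constant anticanonical volume \cite{Kim25}; he studies its local analogue in \cite{Kim26}. Our main result covers regularity $0$ and $1$, with no assumption on the dimension or the volume.

\begin{theorem}\label{thm:main}
Let $f\colon X\to T$ be a projective surjective morphism of varieties with $f_*\mO_X=\mO_T$. Let $S\subset T$ be a Zariski dense set of closed points and $N$ a positive integer. Suppose that for each $s\in S$ the fiber $X_s$ is of Fano type and has an $N$-complement of regularity at most one. Then $X$ is of Fano type over a non-empty open subset of $T$.
\end{theorem}

For instance, this applies to smooth fibers with a simple normal crossing anticanonical divisor in which no three components meet. It also gives a criterion that is checked on each fiber separately, with no uniformity in $s$. Recall that the \emph{coregularity} of an $n$-dimensional Fano type variety is $n-1-r$, where $r$ is the largest regularity of its complements \cite{Mor24}.

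\begin{corollary}\label{cor:coreg}
Question \ref{que} has a positive answer if the fibers over $S$ have dimension $n$ and coregularity at least $n-2$. In particular, it has a positive answer for threefolds of positive coregularity.
\end{corollary}

For $n=2$ the condition is empty, and we recover Kim's theorem on surfaces. Theorem~\ref{thm:main} extends the range of \cite[Theorems 1.5 and 1.7]{CLZ25} as follows.

\begin{theorem}\label{thm:cones}
Under the assumptions of Theorem \ref{thm:main}, after a dominant generically finite base change and shrinking $T$, restriction gives isomorphisms $N^1(X/T)\simeq N^1(X_t)$ for all $t\in T$. Under these isomorphisms, $\Nef(X_t)$, $\Eff(X_t)$, $\Mov(X_t)$ and the Mori chamber decomposition of $\Mov(X_t)$ are independent of $t$.
\end{theorem}

\begin{theorem}\label{thm:bdd}
Let $\mathcal P$ be a bounded set of Fano type varieties, each having an $N$-complement of regularity at most one. Then $\mathcal P$ has bounded klt complements. Moreover, the normal projective varieties obtained from members of $\mathcal P$ by birational contractions form a bounded set.
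\end{theorem}

We do not settle Question \ref{que} in general. The first case left untreated is that of threefolds of coregularity zero; see Remark \ref{rem:limit}.

We describe the proof of Theorem \ref{thm:main}. The lc places of a complement $B$ are removed by adding a small multiple of $\dv(\varphi)$, where $\varphi$ is a rational function with poles in $\Supp B$. Such functions exist on each $X_s$, and they extend to the generic fiber if their pole orders are bounded independently of $s$. We find them on birational models of $X_s$ that are not known in advance to be bounded. In regularity one the dual complex is a path or a cycle, and each vertex of valence two carries a $\bG_m$-action. Its general orbit closures avoid the relevant flips, so they impose the same linear equations on every model. This leaves only the two ends of a path, which we treat with Birkar's boundedness theorems.

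Several ideas come from earlier work. The $\bG_m$-action comes from Koll\'ar's $\bP^1$-links \cite{Kol13}. Moraga \cite{Mor23} used curves on the components of a one-dimensional dual complex to reduce questions on log discrepancies to surface computations. The estimate that ends the proof of Proposition \ref{prop:model} is the bound for $\epsilon$-plt blow-ups of \cite{Mor21,HLS19}. Lifting sections from a plt center is the standard method of the theory of complements \cite{PS09}, and the passage from a uniform bound on log discrepancies to the generic fiber is in the spirit of \cite{Kim25,Kim26}.

Section \ref{sec:pre} collects the results that we use. Section \ref{sec:fiber} studies a single fiber. Section~\ref{sec:family} proves Theorem \ref{thm:main}, and Section \ref{sec:app} contains the applications.

\section{Preliminaries}\label{sec:pre}

We follow the terminology of \cite{KM98,Kol13}, and all boundaries have rational coefficients. For a prime divisor $u$ over $X$, we write $u(\cdot)$ for the order along $u$ and $a(u,X,B)$ for the log discrepancy. An \emph{lc place} is a divisor of log discrepancy zero.

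A \emph{Calabi--Yau pair} is a projective lc pair $(X,B)$ with $K_X+B\sim_\bQ0$; we then call $B$ a \emph{complement} of $X$. The log discrepancies of an $N$-complement lie in $\frac1N\mathbb Z$. The regularity of $(X,B)$ is one less than the largest number of lc places that meet as divisors on a log resolution. It is a crepant birational invariant.

Let $(E,\Delta)$ be a plt Calabi--Yau pair such that $\lfloor\Delta\rfloor=W_0+W_\infty$ has two components. A \emph{link} is a presentation $\bC(E)=k(z)$, with $z$ transcendental over a subfield $k\supset\bC$, such that $W_0,W_\infty$ are the points $0,\infty$ of $\bP^1_k$ and all other closed points of $\bP^1_k$ have log discrepancy one.

\begin{theorem}[{\cite[Proposition 4.37, Theorem 4.40]{Kol13}}]\label{thm:kollar}
Let $(X,B)$ be a dlt Calabi--Yau pair. Its minimal lc centers all have the same dimension. If $\lfloor B\rfloor$ is disconnected, then $(X,B)$ is plt, $\lfloor B\rfloor$ has two components, and a link exists.
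\end{theorem}

We use the following facts freely; see \cite{BCHM10,PS09,FG12}. The Fano type property is preserved by birational contractions, by images under fibrations, and by extracting lc places of a complement. A Fano type variety has a small $\bQ$-factorialization, again of Fano type, and it is klt wherever its canonical divisor is $\bQ$-Cartier. On a $\bQ$-factorial Fano type variety one can run an MMP for any effective divisor $M$ over any projective base. It contracts only components of $M$, and it ends with $M$ relatively semi-ample.

\begin{theorem}[Birkar]\label{thm:birkar}
Given $n$ and $\epsilon>0$, there are $v,\delta>0$ and a positive integer $m_0$ such that the following hold for projective varieties $Y$ of dimension at most $n$.
\begin{enumerate}
\item \cite[Theorem 1.1]{Bir21} If $(Y,\Delta)$ is $\epsilon$-lc and $-(K_Y+\Delta)$ is ample, then $\vol(-(K_Y+\Delta))\le v$.
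\item \cite[Theorem 1.1]{Bir23a} If $Y$ is $\epsilon$-lc and $M$ is a nef and big integral divisor with $M-K_Y$ pseudo-effective, then $|m_0M|$ defines a birational map.
\item \cite[Theorem 1.1]{Bir23b} Let $h\colon Y\to Z$ be a fibration with $\dim Z>0$. Suppose that $(Y,\Delta)$ is $\epsilon$-lc, $K_Y+\Delta\sim_\bQ0/Z$, and $-K_Y$ is big$/Z$. Then the generalized pair on $Z$ given by the canonical bundle formula is $\delta$-lc.
\end{enumerate}
\end{theorem}

Two consequences of (3) will be used. First, a small $\bQ$-factorialization of $Z$ is $\delta$-lc. Second, for a prime divisor $P\subset Z$, the pair $(Y,\Delta+\delta h^*P)$ is lc over the generic point of $P$, so the coefficients of $h^*P$ there are at most $1/\delta$.

\begin{theorem}[{\cite[Theorem 1.2]{HMX18}}]\label{thm:hmx}
Let $(Y,\Delta)$ be projective and log smooth over a smooth variety $T$, with coefficients in $(0,1]\cap\bQ$. If one closed fiber has a good minimal model, then $(Y,\Delta)$ has a good minimal model over $T$.
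\end{theorem}

For a reduced divisor $G$, we say that $(Y,G)$ is \emph{$\epsilon$-plt} if every prime divisor over $Y$ other than the components of $G$ has log discrepancy at least $\epsilon$. The components of $G$ are then normal and pairwise disjoint.

\begin{lemma}[{\cite[\S\S 3.3, 4.1]{Kol13}}]\label{lem:adj}
Let $(Y,G)$ be $\bQ$-factorial and $\epsilon$-plt, where $\epsilon\le1$, and put $\ell=\lfloor1/\epsilon\rfloor!$. Let $E$ be a component of $G$ and write $K_E+\Delta_E=(K_Y+G)|_E$. Then $(E,\Delta_E)$ is $\epsilon$-lc, and the coefficients of $\Delta_E$ have the form $1-1/e$ with $e\le1/\epsilon$. For every Weil divisor $M$ on $Y$, the divisor $\ell M$ is Cartier at the codimension one points of $E$.
\end{lemma}

\begin{lemma}\label{lem:pole}
Let $q\colon Z\to V$ be a morphism of normal projective varieties with $\dim Z\le n$. Suppose that $Z$ has an $\epsilon$-lc small $\bQ$-factorialization, and that $-K_Z$ is $\bQ$-linearly equivalent over $V$ to an effective divisor. Let $P$ be a $\bQ$-Cartier prime divisor which is nef and big$/V$, and let $V^\circ\subset V$ be an affine open set meeting $q(P)$. Then some function in $H^0(q^{-1}V^\circ,m_0P)$ has a pole along $P$, where $m_0$ is as in Theorem \ref{thm:birkar}.
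\end{lemma}

\begin{proof}
We may assume that $Z$ is $\bQ$-factorial and, by Stein factorization, that $q$ is a fibration. It suffices to show that $q_*\mO_Z(m_0P)\ne\mO_V$ at the generic point of $q(P)$. If $P$ dominates $V$, apply Theorem \ref{thm:birkar}~(2) to a general fiber. Otherwise $q$ is birational, because $P$ is big$/V$. Since $P$ is nef$/V$, it is not exceptional, and the assertion is clear.
\end{proof}

\section{Complements of regularity at most one on a Fano type variety}\label{sec:fiber}

In this section we construct birational models of a single fiber, and functions on them, with bounds that depend only on numerical data.

\subsection{The torus action of a link}

\begin{lemma}\label{lem:action}
Let $\bC(E)=k(z)$ be a link of a plt Calabi--Yau pair $(E,\Delta)$. Then the birational $\bG_m$-action $z\mapsto\lambda z$ over $k$ is regular on every Calabi--Yau pair $(E',\Delta')$ that is crepant birational to $(E,\Delta)$.
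\end{lemma}

\begin{proof}
Choose $r>0$ and a rational $r$-canonical form $\Omega$ with divisor $-r\Delta$. By the definition of a link,
\[
\Omega=\omega\wedge(dz/z)^{\otimes r}
\]
for an $r$-canonical form $\omega$ of $k$. Up to sign, $\omega$ is the residue of $\Omega$ along $W_0$. It therefore defines the klt pair $(W_0,\Delta_{W_0})$ given by adjunction.

We claim that $\partial=z\,\partial/\partial z$ is regular at the generic point of every prime divisor $w\subset E'$. This is clear if the valuation $w$ is trivial on $k$. Otherwise $w|_k=ew'$ for a divisorial valuation $w'$ of $k$ and some $e>0$. Choose a transcendence basis $x_1,\dots,x_d$ of $k$ such that $x_1$ is a uniformizer of $w'$ and the other $x_i$ are units with algebraically independent residues. Write $\omega=\psi\cdot(\bigwedge dx_i/x_i)^{\otimes r}$. Then $w'(\psi)=r\,a(w',W_0,\Delta_{W_0})>0$.

At the generic point of $w$, the forms $dx_1/x_1,\dots,dx_d/x_d,dz/z$ lie in the free module $\Omega^1_{E'}(\log w)$. Let $j\in\mathbb Z_{\ge0}$ be the order of their determinant. Since $\Delta'\ge0$,
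\[
1\ge a(w,E',\Delta')=\frac{w(\psi)}{r}+j>j .
\]
So $j=0$, and these forms are a basis. The vector field $\partial$ belongs to the dual basis, which proves the claim.

As $E'$ is normal and projective, $\partial$ is a global vector field and has a global flow. This flow is $z\mapsto e^tz$.
\end{proof}

The action fixes $W_0$ and $W_\infty$ pointwise. A general orbit closure on $E$ consists of the orbit, a general point of $W_0$ and a general point of $W_\infty$. We call it a \emph{link curve}. By Blanchard's lemma \cite[Proposition 4.2.1]{BSU13}, the action descends along any fibration, birational or not.

\subsection{Birational models}

\begin{setting}\label{set}
Let $X$ be a $\bQ$-factorial Fano type variety of dimension $n$, and let $B$ be an $N$-complement such that $(X,B)$ is dlt of regularity $0$ or $1$. Write $D=\lfloor B\rfloor=\sum D_i$. Assume that
\[
B-D=g^*A
\]
for a fibration $g\colon X\to V$ and an effective ample $\bQ$-divisor $A$ on $V$. We allow $V$ to be a point, with $A=0$. Thus $K_X+D\sim_\bQ0/V$. The set $V^\circ=V\setminus\Supp A$ is affine, and a superscript $\circ$ denotes restriction over it. Every lc center of $(X,B)$ meets $X^\circ$.
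\end{setting}

We call the $D_i$ \emph{vertices}, and the components of the $D_i\cap D_j$, $i\ne j$, \emph{edges}. The lc places of $(X,B)$ are the vertices and the monomial valuations with coprime positive integral weights along the edges. In this section, ``lc place'' always refers to these.

Adjunction gives a plt Calabi--Yau pair on each $D_i$. By Theorem \ref{thm:kollar}, a vertex contains zero, one or two edges; we call it \emph{isolated}, an \emph{end}, or \emph{inner}, respectively. By the same theorem, the graph is a path or a cycle when the regularity is one. For each inner vertex $D_i$, choose a link, with link curve $C_i$. For $j\ne i$, the number $D_j\cdot C_i$ is positive if $D_j$ is adjacent to $D_i$, and zero otherwise. The \emph{numerical type} consists of $n$, $N$, the graph, and the numbers $D_j\cdot C_i$.

A \emph{model} is a birational contraction $\phi\colon X\dto Y/V$, with $Y$ projective and $\bQ$-factorial, that contracts only vertices. Push-forwards to $Y$ are denoted by a subscript. The variety $Y$ is of Fano type, hence klt, and $(Y,B_Y)$ is crepant to $(X,B)$. So
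\begin{equation}\label{eq:positive}
u(D_Y)=a(u,Y,0)>0\qquad\text{for every lc place }u.
\end{equation}
In particular, $D_Y\ne0$. For a $\bQ$-divisor $\Theta$ supported on $D_Y$, put
\[
\phi^*\Theta=\sum\theta_iD_i,\qquad\theta_i=\ord_{D_i}(\Theta).
\]

\begin{proposition}\label{prop:linear}
Let $\phi\colon X\dto Y$ be a model and $\Theta$ a $\bQ$-divisor supported on $D_Y$.
\begin{enumerate}
\item We have $u(\Theta)=u(\phi^*\Theta)$ for every lc place $u$.
\item No isolated vertex is contracted by $\phi$.
\item If an inner vertex $D_i$ is contracted, then $\phi^*\Theta\cdot C_i=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In Steps 1 and 2 we assume that $\phi$ is defined at the generic point of every edge. Then (1) is immediate.

Step 1. Let $H$ be the strict transform of a general very ample divisor on $Y$. An $H$-MMP$/V$ consists of flips and ends with a morphism $\pi\colon X'\to Y$. At each step, the flipping locus lies in the indeterminacy locus of the map to $Y$, so it contains no lc center. Hence all the pairs that occur are dlt and have the same graph.

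We claim that every flip is an isomorphism near a general link curve of each inner vertex. Let $\sigma$ be the flipping contraction and $E$ the transform of the vertex. By Lemma \ref{lem:action}, $\bG_m$ acts on $E$. Let $R$ be a component of $E\cap\Exc(\sigma)$.

If $R$ is a divisor on $E$, then it is a component of $\Exc(\sigma)$, since $\sigma$ is small. Thus $R$ is exceptional for the Stein factorization of $\sigma|_E$. This morphism is birational and equivariant, so $R$ is $\bG_m$-invariant. If $R$ has higher codimension, then $\bG_m\cdot R$ is not dense in $E$ either. Moreover, $R$ contains neither edge of $E$. In both cases a general link curve misses $R$, as claimed.

Step 2. Suppose that $D_i$ is contracted. Write $D',D_i'$ for the transforms on $X'$, and let $y$ be a general point of $\pi(D_i')$. By \eqref{eq:positive}, $y\in D_Y$. Since $D_Y$ is $\bQ$-Cartier and $\pi$ contracts only vertices, $\pi^{-1}(y)\subset D'$. This fiber is connected, and it meets both $D_i'$ and a vertex that is not contracted. It therefore meets an edge of $D_i'$. This proves (2), and it shows that some edge $W\subset D_i'$ dominates $\pi(D_i')$.

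If $D_i$ is inner, then $\bG_m$ fixes $W$ pointwise. So it acts trivially on the Stein factorization of $\pi|_{D_i'}$, and $\pi$ contracts the link curves. By Step 1, $\phi$ is a morphism near $C_i$ and contracts it. This proves (3).

Step 3. We remove the extra assumption. At the generic point of an edge, $(X,D)$ is a regular surface germ with two transversal branches. The order of the base ideal of $\phi$ along a monomial valuation is a piecewise linear function of the weights. Take a regular subdivision of the quadrant on whose cones this function is linear. It defines a sequence of blow-ups of double points, after which $\phi$ is defined at all double points.

By \cite[Corollary 1.4.3]{BCHM10}, there is a projective birational morphism $\rho\colon\tilde X\to X$, with $\tilde X$ $\bQ$-factorial, that extracts exactly the divisors so obtained. Over the generic point of each edge it agrees with the above blow-ups, since a normal surface model is determined by its exceptional curves. So the crepant pair on $\tilde X$ is dlt and satisfies Setting \ref{set}. Each new vertex is inner, and we choose its ruling over the edge as its link.

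Put $\tilde L=(\phi\circ\rho)^*\Theta$. By Step 2, $\tilde L$ is trivial on these rulings. The negativity lemma, applied over the generic points of the edges, gives $\tilde L=\rho^*\phi^*\Theta$. The assertions for $X$ now follow from those for $\tilde X$.
\end{proof}

\begin{corollary}\label{cor:chain}
There is $c\ge1$, depending only on the numerical type, with the following property. Let $Y$ be a model and let $\Theta\ge0$ be supported on $D_Y$. Consider a maximal chain of contracted inner vertices, bounded by the vertices $D_j$ and $D_k$, which may be equal. Then every $D_i$ in the chain satisfies
\[
c^{-1}(\theta_j+\theta_k)\le\theta_i\le c(\theta_j+\theta_k).
\]
\end{corollary}

\begin{proof}
Let $I$ index the chain and put $Q=(D_l\cdot C_i)_{i,l\in I}$. Proposition \ref{prop:linear}~(3) says that
\[
-Q\,(\theta_i)_{i\in I}=\theta_jb+\theta_kb',
\]
where $b,b'$ are non-zero vectors with non-negative entries, determined by $I$ and the numerical type. The matrix $Q$ is irreducible, with non-negative off-diagonal entries. For $\Theta=D_Y$ all the $\theta_i$ are positive, by \eqref{eq:positive}. Thus $-Q$ sends a positive vector to a non-zero non-negative vector. By the Perron--Frobenius theorem, $-Q$ is invertible and its inverse has positive entries. Finally, there are only finitely many possible $I$.
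\end{proof}

\begin{proposition}\label{prop:model}
There is $\epsilon\in(0,1/N]$, depending only on the numerical type, for which the following exist: a model $\phi\colon X\dto Y$, and a sum $G$ of distinct ends, possibly zero, such that
\begin{enumerate}
\item no component of $G$ is contracted, and the components of $G$ are disjoint;
\item $\Theta=D_Y-G_Y$ is nef$/V$;
\item $\epsilon(D-G)\le\phi^*\Theta\le\epsilon^{-1}(D-G)$.
\end{enumerate}
Moreover, $(Y,G_Y)$ is $\epsilon$-plt.
\end{proposition}

\begin{proof}
The last assertion follows from (1) and (3) alone. Indeed,
\[
a(u,Y,G_Y)\ge a(u,X,B)+u(\Theta).
\]
If $u$ is not an lc place, the first term is at least $1/N$. If $u$ is an lc place other than a component of $G$, then $u(\Theta)\ge\epsilon\,u(D-G)\ge\epsilon$ by Proposition \ref{prop:linear}~(1).

If there are no ends, take $G=0$ and run a $D$-MMP$/V$. Only inner vertices are contracted, and some vertex survives. So Corollary \ref{cor:chain} gives (3). From now on, the graph is a path with ends $E$ and $E'$, whose transforms we denote by the same letters.

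Step 1. Run a $(D-E-E')$-MMP$/V$, ending with $Y_0$. If an inner vertex survives, then each maximal chain of contracted vertices is bounded on at least one side by a surviving inner vertex. By Corollary \ref{cor:chain}, we can take $Y=Y_0$ and $G=E+E'$. So assume that $D_{Y_0}=E+E'$.

Run an $(E+E')$-MMP$/V$ on $Y_0$, ending with $Y$. If both ends survive, this model works with $G=0$. Otherwise, after exchanging the ends, $D_Y=E$. Put
\[
\alpha=\ord_{E'}(D_Y)\in(0,1].
\]
By Corollary \ref{cor:chain}, $Y$ still works with $G=0$ if $\alpha$ has a positive lower bound depending only on the numerical type.

Now run an $E$-MMP$/V$ on $Y_0$. If $E$ survives, the resulting model works with $G=E'$. Otherwise, after some flips, we reach a divisorial contraction $\sigma\colon Y_1\to Y_2$ of $E$. It remains to bound $\alpha$ from below in this case.

Step 2. Write $\sigma^*E'=E'+\beta E$, and let $C\subset E$ be a contracted curve through a general point of $E$. On $Y_1$, the divisor $E+\alpha E'$ is the birational pull-back of $D_Y$, which is semi-ample$/V$. So $E$ is not in its relative stable base locus, and
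\[
0\le(E+\alpha E')\cdot C=(1-\alpha\beta)\,E\cdot C .
\]
As $E\cdot C<0$, we get $\alpha\beta\ge1$. It suffices to bound $\beta$ from above.

By Corollary \ref{cor:chain} and the first paragraph, $(Y_1,E)$ is $\epsilon_1$-plt for some $\epsilon_1$ depending only on the numerical type. Let $F$ be a general fiber of the Stein factorization of $\sigma|_E$, and put $d=\dim F\ge1$. Lemma \ref{lem:adj} gives an $\epsilon_1$-lc pair $(F,\Delta_F)$ and an ample integral $\bQ$-Cartier divisor $M\sim_\bQ-\ell E|_F$ such that
\[
-(K_F+\Delta_F)\equiv E'|_F\equiv\frac{\beta}{\ell}M .
\]
Theorem \ref{thm:birkar}~(2), on a small $\bQ$-factorialization of $F$, gives $\vol(M)\ge m_0^{-d}$. Theorem~\ref{thm:birkar}~(1) then gives $\beta\le\ell m_0v^{1/d}$.
\end{proof}

\subsection{Functions with poles of bounded order}

\begin{proposition}\label{prop:function}
Suppose that $G\ne0$ in Proposition \ref{prop:model}. Then there are an integer $m$, depending only on the numerical type, a component $E$ of $G$, and a function
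\[
\varphi\in H^0(X^\circ,m(D-G))
\]
such that $u(\varphi)<0$ for every lc place $u$ whose center is the edge $W\subset E$.
\end{proposition}

\begin{proof}
It suffices to find a bounded $m'$ and $\varphi\in H^0(Y^\circ,m'\Theta)$ such that $\varphi|_E$ has a pole along $W$. Indeed, Proposition \ref{prop:model}~(3) then allows $m=\lceil m'/\epsilon\rceil$. At the generic point of $W$, write $E=\{x=0\}$ and $D-G=\{y=0\}$. Then $y^m\varphi$ is regular, and modulo $x$ it has order $j<m$ in $y$. So $u(\varphi)\le(j-m)u(y)<0$.

Let $E$ be any component of $G$ and write $K_{E_Y}+\Delta_E=(K_Y+G_Y)|_{E_Y}$. The pair $(E_Y,\Delta_E)$ is $\epsilon$-lc. The pair $(E_Y,\Delta_E+\Theta|_{E_Y})$ is crepant to the pair given by adjunction of $K_X+D$ to $E$, so its only lc place is $W$. In particular $\Theta|_{E_Y}\ne0$. Each component of $\Theta|_{E_Y}$ lies on two components of $D_Y$, so it has coefficient one in the latter pair. Therefore $W$ is a divisor on $E_Y$, and by Lemma \ref{lem:adj},
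\begin{equation}\label{eq:W}
\Theta|_{E_Y}=\tfrac1eW\qquad\text{for an integer }e\le1/\epsilon .
\end{equation}

Let $h\colon Y\to Z/V$ be the fibration defined by $\Theta$. Then $K_Y+G_Y\sim_\bQ0/Z$. We observe:
\begin{itemize}
\item[$(*)$] If $Y'$ is a small modification of $Y$ over $Z$, then no birational morphism $Y'\to Y''/Z$ of normal projective varieties contracts a component of $G$.
\end{itemize}
Indeed, $(Y',G_{Y'})$ and $(Y'',G_{Y''})$ are crepant to $(Y,G_Y)$, and the former is plt. As $Y''$ is of Fano type, the image of a contracted component lies in $G_{Y''}$. Then some fiber meets two disjoint components of $G_{Y'}$, contrary to the connectedness theorem \cite[Theorem 5.48]{KM98}.

Case 1: $h$ is birational. By $(*)$ and \eqref{eq:W}, $W$ is nef and big$/V$ on $E_Y$. Also $-K_{E_Y}\sim_\bQ\Delta_E+\Theta|_{E_Y}$ over $V$. By Lemma \ref{lem:pole}, some function in $H^0(E_Y^\circ,m_0W)$ has a pole along $W$. Put $m'=\ell m_0$, with $\ell$ as in Lemma \ref{lem:adj}. There is an exact sequence
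\[
0\to\mO_Y(m'\Theta-G_Y)\to\mO_Y(m'\Theta)\to\mO_{G_Y}(m'\Theta|_{G_Y})\to0 .
\]
Indeed, the first two sheaves are Cohen--Macaulay by \cite[Corollary 5.25]{KM98}. Hence so is their quotient, and it agrees with the third sheaf in codimension one on $G_Y$. Since
\[
m'\Theta-G_Y-K_Y\sim_\bQ(m'+1)\Theta/V
\]
is nef and big$/V$, Kawamata--Viehweg vanishing gives $H^1(Y^\circ,m'\Theta-G_Y)=0$. We extend our function by zero to the other component of $G_Y$, if there is one, and lift it to $Y^\circ$.

Case 2: $h$ is not birational. The divisor $G_Y\sim_\bQ-K_Y/Z$ is big$/Z$, so we can choose $E$ dominating $Z$. The divisor $\Theta$ is the pull-back of an effective $\bQ$-divisor on $Z$ which is ample$/V$. By \eqref{eq:W}, the support of the latter is the prime divisor $P=h(W)$. As $\Theta$ is reduced, $h^*P=\mu\Theta$ for a positive integer $\mu$.

Run a $G_Y$-MMP$/Z$, ending with $Y'$. By $(*)$ it consists of flips. So $(Y',G_{Y'})$ is $\epsilon$-plt, $Y'$ is $\epsilon$-lc, and $-K_{Y'}$ is semi-ample and big$/Z$. A general boundary $\Gamma\sim_\bQ-K_{Y'}/Z$ makes $(Y',\Gamma)$ an $\epsilon/2$-lc pair. By Theorem \ref{thm:birkar}~(3), we have $\mu\le1/\delta$, and a small $\bQ$-factorialization of the Fano type variety $Z$ is $\delta$-lc.

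Lemma \ref{lem:pole} now gives a bounded $m_1$ and a function in $H^0(Z^\circ,m_1P)$ with a pole along $P$. Its pull-back lies in $H^0(Y^\circ,m_1\mu\Theta)$, and its restriction to $E$ has a pole along $W$.
\end{proof}

\section{Families with Fano type fibers over a Zariski dense subset}\label{sec:family}

Let $T$ be a variety, $S\subset T$ a Zariski dense set of closed points, and $K$ an algebraic closure of $\bC(T)$. As $K$ is abstractly isomorphic to $\bC$, the preceding results apply over $K$. Any finite collection of objects over $K$ spreads out over $T$ after a dominant generically finite base change and shrinking. We do this without changing notation, replacing $S$ by its preimage. A subscript $s$ denotes the fiber of a spread-out object.

\begin{theorem}\label{thm:generic}
Let $(X,B)$ be a Calabi--Yau pair over $K$ of regularity at most one. If $X_s$ is of Fano type for all $s\in S$, then $X$ has a klt complement.
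\end{theorem}

\begin{proof}
We assume that the regularity is $0$ or $1$ and construct a complement of smaller regularity. Doing this at most twice proves the theorem. Put $n=\dim X$.

Step 1. We reduce to Setting \ref{set} on the fibers. A $\bQ$-factorial dlt modification of $(X,B)$ extracts only lc places, so after shrinking $T$ its fibers over $S$ are of Fano type. Its complements push forward to complements of the same regularity. We may therefore assume that $(X,B)$ is $\bQ$-factorial and dlt.

Put $B'=B-\lfloor B\rfloor$. For small rational $t>0$, the pair $(X,B+tB')$ is dlt and $K_X+B+tB'\sim_\bQ tB'$. Its fibers over $S$ have good minimal models, because the $X_s$ are of Fano type. Apply Theorem \ref{thm:hmx} to a log resolution, spread out so as to be log smooth over $T$, with the exceptional divisors given coefficient one. It follows that $(X,B+tB')$ has a good minimal model. Hence an MMP with scaling for this pair terminates with such a model \cite[\S2]{HX13}.

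Rename the original pair $(\bar X,\bar B)$, and let $(X,B)$ be the crepant pair on this model. It is $\bQ$-factorial and dlt. Its fibers over $S$ are of Fano type, being birational contractions of the $\bar X_s$. Only components of $\bar B$ have been contracted. The fractional part of $B$ is now semi-ample, so
\[
B=D+g^*A,\qquad D=\lfloor B\rfloor,
\]
for a fibration $g\colon X\to V$ and an effective ample $\bQ$-divisor $A$. Put $V^\circ=V\setminus\Supp A$.

Choose links on the inner vertices and spread everything out. After shrinking $T$, the pairs $(X_s,B_s)$ are dlt, the strata of $D$ have integral fibers, and $D$ has relative simple normal crossings at the generic points of these fibers. Matching weights gives a bijection $u\mapsto u_s$ between the lc places of $(X,B)$ and those of $(X_s,B_s)$.

For $s\in S$, a small $\bQ$-factorialization of $X_s$ satisfies Setting \ref{set}, with numerical type independent of $s$. Proposition \ref{prop:model} gives a model $\phi_s\colon X_s\dto Y_s$, a divisor $\Theta_s$, a sum of ends, and an $\epsilon$ independent of $s$. After replacing $S$ by a dense subset, the sum of ends is $G_s$ for a fixed divisor $G\le D$. We make no claim that the $Y_s$ form a family.

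Step 2. Suppose that $G=0$. We find $m$ such that, after shrinking $T$, the following holds for all $s\in S$:
\begin{equation}\label{eq:allpoles}
\text{for each lc place $u_s$, some $\varphi\in H^0(X_s^\circ,mD_s)$ has $u_s(\varphi)<0$.}
\end{equation}

First we show that $D$ is big$/V$. The variety $Y_s$ is $\epsilon$-lc, and $\Theta_s\sim_\bQ-K_{Y_s}/V_s$ is nef and big$/V_s$. By Theorem \ref{thm:birkar}~(2) and Proposition \ref{prop:model}~(3), there is $m_1$, independent of $s$, such that $H^0(X_s^\circ,m_1D_s)$ contains $n$ algebraically independent functions. We may assume that $m_1D$ is Cartier. By generic flatness, the formation of $g_*\mO(m_1D)$ commutes with restriction to the fibers over an open subset of $T$. For $s$ in this subset the functions extend, and their extensions are algebraically independent over $K$ by the Jacobian criterion. So $D$ is big$/V$.

We can thus fix a very ample divisor $H$, an integer $b>0$ and an effective Cartier divisor $J$ on $X^\circ$ with
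\[
bD\sim(n+1)H+J\qquad\text{on }X^\circ .
\]
Spread these out. The multiplicities of the $J_s$ at the generic points of the lc centers are bounded by a constant $\lambda$. So $u_s(J_s)\le\lambda\,u_s(D_s)$ for all lc places. Choose $m\ge b$ such that $mD$ is Cartier and $m\epsilon^2>\lambda+1$.

Fix $s\in S$ and put $L=\epsilon\,\phi_s^*\Theta_s$, so that $\epsilon^2D_s\le L\le D_s$. On $Y_s^\circ$, the divisor $\Theta_s$ is $\bQ$-linearly equivalent to an effective divisor containing no lc center. By Proposition~\ref{prop:linear}~(1), this gives an effective $\Gamma\sim_\bQ L$ on $X_s^\circ$ containing no lc center. Put
\[
\Xi=J_s+(m+1-b)(D_s-L+\Gamma).
\]
On the klt variety $X_s^\circ$ we have $mD_s-K_{X_s}-\Xi\sim_\bQ(n+1)H_s$. By Nadel vanishing and Castelnuovo--Mumford regularity over the affine variety $V_s^\circ$, the sheaf $\mO(mD_s)\otimes\mJ(X_s^\circ,\Xi)$ is globally generated; compare \cite[\S9.4]{Laz04}.

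At the generic point of an lc center, $X_s$ is smooth and $\Xi\le J_s+\lceil m(1-\epsilon^2)\rceil D_s$. So the multiplier ideal contains a local equation of the right-hand side. Hence for each $u_s$ there is $\varphi\in H^0(X_s^\circ,mD_s)$ with
\[
u_s(\varphi)+m\,u_s(D_s)\le\bigl(\lambda+1+m(1-\epsilon^2)\bigr)u_s(D_s)<m\,u_s(D_s).
\]
This proves \eqref{eq:allpoles}.

Step 3. We pass to the generic fiber. Take $m$ from Step 2 if $G=0$, and from Proposition~\ref{prop:function} if $G\ne0$. Replacing $m$ by a multiple, assume that $m(D-G)$ is Cartier. Choose non-zero generators $F_0=1,F_1,\dots,F_k$ of the $\mO(V^\circ)$-module $H^0(X^\circ,m(D-G))$. By generic flatness, we can choose $s\in S$ such that their restrictions generate $H^0(X_s^\circ,m(D_s-G_s))$.

The valuation ideals of an lc place $u$ are monomial in local equations of the components of $D$, and they restrict to those of $u_s$. So $u(F_j)\le u_s(F_j|_{X_s})$. Also, $u_s$ is non-negative on $\mO(V_s^\circ)$. Consequently, if some element of $H^0(X_s^\circ,m(D_s-G_s))$ has a pole along $u_s$, then some $F_j$ has a pole along $u$.

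Let $\Lambda$ be the set of lc places of $(X,B)$ along which all the $F_j$ are regular. We obtain:
\begin{enumerate}[label=(\alph*)]
\item If $G=0$, then $\Lambda$ is empty.
\item If $G\ne0$, then $\Lambda$ contains a component $E$ of $G$ such that no member of $\Lambda$ has center properly contained in $E$.
\end{enumerate}

Step 4. Let $F$ be a general $K$-linear combination of the $F_j$. Take a common log resolution $\hat X$ of $(X,B)$ and $(\bar X,\bar B)$ that resolves the linear system spanned by the $F_j$. Let $\hat B$ be the crepant pull-back of $B$. On $\hat X$ we have $\dv(F)=M-\Phi$, where $M$ is a general member of a free linear system, $\Phi\ge0$, and $u(\Phi)=-\min_ju(F_j)$ for all $u$. For small rational $\tau>0$, the sub-pair
\[
(\hat X,\ \hat B-\tau\Phi+\tau M)
\]
is sub-lc, and its set of lc places is $\Lambda$.

On $X$, the poles of $F$ lie in $\Supp B$. Since $\bar X\dto X$ contracts only components of $\bar B$, the poles of $F$ on $\bar X$ lie in $\Supp\bar B$. For small $\tau$, the divisors $B+\tau\dv(F)$ and $\bar B+\tau\dv(F)$ are therefore effective. They are crepant birational complements of $X$ and $\bar X$.

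In case (a) these complements are klt. In case (b) the original regularity is one, because there is an end. The transform of $E$ is a minimal lc center on a dlt modification of the new pair. By Theorem \ref{thm:kollar}, all minimal lc centers there are divisors, so the new regularity is zero. In both cases the regularity has decreased.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B_s$ be the given complements. As in the proof of \cite[Theorem 1.2]{CLZ25}, we shrink $T$ so that $T$ is smooth, $f$ is flat with normal fibers, and $f_*\mO_X(-NK_X)$ is a vector bundle with fibers $H^0(X_t,-NK_{X_t})$.

Each $NB_s$ defines a point of the associated projective bundle. Choose an irreducible component $T_1$ of the closure of these points that dominates $T$. The points lying in $T_1$ form a dense subset $S_1$. The geometric generic fiber $X_1$ of $X\times_TT_1\to T_1$ carries an effective $\bQ$-divisor $B_1$ with $N(K_{X_1}+B_1)\sim0$, which specializes to the given complements over $S_1$. Spreading out a log resolution shows that $(X_1,B_1)$ is lc of regularity at most one.

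By Theorem \ref{thm:generic}, $X_1$ has a klt complement. Spreading it out, we find $N'$ such that $X_s$ has a klt $N'$-complement for all $s$ in a subset of $S$ that is still dense in $T$. A family with a dense set of Fano type fibers having bounded klt complements is of Fano type over an open subset of the base, by \cite[Theorem 1.2~(iii)]{CLZ25}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coreg}]
Every $n$-dimensional Fano type variety has an $N$-complement with $N=N(n)$; see \cite[Theorem 1.7]{Bir19} and the proof of \cite[Theorem 1.2]{CLZ25}. If the coregularity is at least $n-2$, this complement has regularity at most one.
\end{proof}

\section{Deformation of cones and boundedness}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
We have shown that the fibers over a dense subset of $S$ have bounded klt complements. Under this hypothesis, the assertion is \cite[Theorem 1.5~(2)]{CLZ25}.
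\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
Let $X\to T$ be a projective family over a base of finite type whose fibers include the members of $\mathcal P$. By Noetherian induction, we may assume that $T$ is a variety in which the corresponding points are dense, and it suffices to treat the fibers over a non-empty open subset. After shrinking, $T$ is smooth and the family is flat with normal integral fibers.

By Theorem \ref{thm:main}, we may assume that $X$ is of Fano type over $T$. After shrinking again, all fibers are of Fano type, and a klt complement of the generic fiber restricts to one on each of them. The birational contraction models of the fibers of such a family are bounded by \cite[Theorem 1.7]{CLZ25}.
\end{proof}

\begin{remark}
In Theorem \ref{thm:generic}, it is not enough to assume that each $X_s$ has some klt complement, even in regularity zero. Blow up nine varying points of a smooth plane cubic, and let $B$ be its strict transform. When the normal bundle of $B$ is torsion, the surface has an elliptic fibration, and general fibers give a klt complement. This happens on a dense set. On the generic surface, however, $B$ is the only complement.
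\end{remark}

\begin{remark}\label{rem:limit}
The first obstacle in higher regularity is Lemma \ref{lem:action}. On a threefold pair of regularity two, a vertex may be a toric surface with its toric boundary. A flip can blow up a smooth point of that boundary, and then the torus no longer acts. So our proof of Proposition \ref{prop:linear} does not apply, and we have no uniform control of the functions $u\mapsto u(\Theta_s)$ on the dual complex.
\end{remark}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bir19]{Bir19} C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019), 345--463.

\bibitem[Bir21]{Bir21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

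\bibitem[Bir23a]{Bir23a} C. Birkar, \emph{Geometry of polarised varieties}, Publ. Math. IH\'ES \textbf{137} (2023), 47--105.

\bibitem[Bir23b]{Bir23b} C. Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem[BSU13]{BSU13} M. Brion, P. Samuel and V. Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.

\bibitem[CLZ25]{CLZ25} S. R. Choi, Z. Li and C. Zhou, \emph{Variation of cones of divisors in a family of varieties -- Fano type case}, arXiv:2504.04109.

\bibitem[FG12]{FG12} O. Fujino and Y. Gongyo, \emph{On canonical bundle formulas and subadjunctions}, Michigan Math. J. \textbf{61} (2012), 255--264.

\bibitem[HLS19]{HLS19} J. Han, J. Liu and V. V. Shokurov, \emph{ACC for minimal log discrepancies of exceptional singularities}, arXiv:1903.04338.

\bibitem[HMX18]{HMX18} C. D. Hacon, J. McKernan and C. Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018), 865--901.

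\bibitem[HX13]{HX13} C. D. Hacon and C. Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[Kim25]{Kim25} D. Kim, \emph{On volumes and the generic invariance of Fano type varieties}, arXiv:2506.13603.

\bibitem[Kim26]{Kim26} D. Kim, \emph{On constructibility of klt type varieties and simple $D$-module}, arXiv:2610.08334.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Mor21]{Mor21} J. Moraga, \emph{On minimal log discrepancies and Koll\'ar components}, Proc. Edinb. Math. Soc. \textbf{64} (2021).

\bibitem[Mor23]{Mor23} J. Moraga, \emph{Minimal log discrepancies of regularity one}, Int. Math. Res. Not. (2023).

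\bibitem[Mor24]{Mor24} J. Moraga, \emph{Coregularity of Fano varieties}, Geom. Dedicata \textbf{218} (2024).

\bibitem[PS09]{PS09} Yu. G. Prokhorov and V. V. Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. \textbf{18} (2009), 151--199.

\end{thebibliography}

\end{document}
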